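\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\ld}{\backslash}
\newcommand{\ut}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\mathbin{\dot{-}}}
\newcommand{\cs}[1]{{\mathcal C}(#1)}
\newcommand{\nc}[1]{{\mathcal{NC}}(#1)}
\newcommand{\C}{{\rm C}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[The limits of $\ell$-group representation]{Lattices of Convex Subalgebras:\\ The Limits of $\ell$-Group Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
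\keywords{Residuated lattices, Lattice-ordered groups, Convex subalgebras, GBL-algebras, Normal-valued $\ell$-groups}
\subjclass[2020]{Primary: 06F05; Secondary: 06F15, 06D35, 03G10}

\begin{document}

\begin{abstract}
Botur, K\"uhr, Liu and Tsinakis proved that the lattice of convex subalgebras of a GMV-algebra is isomorphic to the lattice of convex $\ell$-subgroups of an $\ell$-group. They asked whether this holds for every prelinear $\ut$-cyclic residuated lattice. We extend their theorem to a class that also contains all semilinear GBL-algebras, and we show that the general answer is negative. There is a counterexample of cardinality $\aleph_1$ that is a GBL-algebra, and one of cardinality $\aleph_2$ that is commutative, integral, cancellative and semilinear. The first cardinality is the least possible, and the second is the least possible for semilinear algebras. The method also yields a representable metabelian $\ell$-group whose lattice of convex $\ell$-subgroups is not that of any Abelian $\ell$-group. This answers a question of McCleary.
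\end{abstract}

\maketitle

\section{Introduction}

Much of the structure theory of lattice-ordered groups ($\ell$-groups) rests on Conrad's analysis of the lattice $\cs{G}$ of convex $\ell$-subgroups of an $\ell$-group $G$ (see \cite{Con65}). Botur, K\"uhr, Liu and Tsinakis \cite{BKLT} carried this analysis over to the lattice $\cs{L}$ of convex subalgebras of an $\ut$-cyclic residuated lattice $L$. Under a prelinearity law the two theories are so close that they asked whether any new lattices arise.

\begin{problem}[{\cite[Problem 7.1]{BKLT}}]\label{problem}
Given a prelinear $\ut$-cyclic residuated lattice $L$, is there always an $\ell$-group $G$ with $\cs{L}\cong\cs{G}$?
\end{problem}

Their main result on this question, \cite[Theorem 7.2]{BKLT}, produces such a $G$ when $L$ is a GMV-algebra. A good deal has since been learned about the lattices $\cs{G}$ with $G$ Abelian. Wehrung \cite{Weh19} characterized those with countably many compact elements, and Plo\v{s}\v{c}ica and Wehrung \cite{PW24} those with at most $\aleph_1$ compact elements. Relatively normal lattices that admit no Abelian representation are constructed in \cite{DM94}, \cite{Weh20} and \cite{Plo21}. These are abstract lattices, however. A negative solution of Problem~\ref{problem} has to come from a residuated lattice. It must also exclude non-Abelian $\ell$-groups, which are known to give more lattices than Abelian ones (\cite{McC86}; see also \cite{Ken84}).

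The purpose of this article is to solve Problem~\ref{problem} and to determine the least size of a counterexample. Section~\ref{basic} fixes the notation. In Section~\ref{small}, we deduce from \cite{Weh19} and \cite{PW24} that a counterexample is uncountable, and that a semilinear or normal-valued one has at least $\aleph_2$ elements.

Section~\ref{sums} contains the positive result. Theorem~\ref{positive} extends \cite[Theorem 7.2]{BKLT}, including its statement on normal convex subalgebras, to a class containing all GMV-algebras and all semilinear GBL-algebras. In particular, the filter lattice of any BL-algebra is the lattice of $\ell$-ideals of an Abelian $\ell$-group. For G\"odel algebras this follows from \cite{CGL99}.

In Section~\ref{triples}, we develop a method for analyzing an isomorphism $\cs{L}\cong\cs{G}$ when $L$ is an algebra of functions of $\aleph_2$ variables. Its two starting points, a free triple of variables and a Ceva-type rigidity lemma, are adapted from Wehrung \cite{Weh20}. We use it in Section~\ref{cancellative} to prove Theorem~\ref{commutative}: Problem~\ref{problem} has a negative answer for a commutative, integral, cancellative and semilinear residuated lattice of cardinality $\aleph_2$.

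Section~\ref{groups} applies the method to $\ell$-groups themselves. McCleary asked whether there is a normal-valued $\ell$-group $H$ such that $\cs{H}$ is not the lattice of any Abelian $\ell$-group (Problem 12.54 of the Kourovka Notebook, reproduced in \cite{BGKM}). Theorem~\ref{affine} provides such an $H$, which is even semilinear and metabelian. Theorem~\ref{wreath} shows that normal-valued $\ell$-groups in turn give more lattices than semilinear ones.

In Section~\ref{gbl}, we convert such $\ell$-groups into GBL-algebras. By Theorem~\ref{divisible}, Problem~\ref{problem} fails for a GBL-algebra of cardinality $\aleph_1$ and for a normal-valued GBL-algebra of cardinality $\aleph_2$. Thus divisibility and semilinearity together guarantee an affirmative answer, while neither does alone. Section~\ref{remarks} records some consequences and remaining questions.

\section{Basic notions}\label{basic}

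We use the terminology of \cite{BKLT}, and refer to \cite{AF88} for $\ell$-groups. A residuated lattice is \emph{$\ut$-cyclic} if it satisfies $x\ld\ut\approx\ut/x$, \emph{integral} if $\ut$ is its top element, and \emph{semilinear} (or \emph{representable}) if it is a subdirect product of chains. We call it \emph{prelinear} if it satisfies at least one of the laws
\[
((x\ld y)\mt\ut)\jn((y\ld x)\mt\ut)\approx\ut,\qquad
((y/x)\mt\ut)\jn((x/y)\mt\ut)\approx\ut .
\]
All our counterexamples satisfy both.

Let $L$ be $\ut$-cyclic. By \cite[Section 3]{BKLT}, $\cs{L}$ is an algebraic distributive lattice, isomorphic to $\cs{L^-}$. Its compact elements are the principal convex subalgebras $\C[a]$, and they form a sublattice. If $L$ is prelinear, this sublattice is relatively normal \cite[Proposition 4.5]{BKLT}, or \emph{completely normal} in the terminology of \cite{Weh19} and \cite{PW24}. We write $\nc{L}$ for the lattice of normal convex subalgebras. A \emph{value} of $a$ is a convex subalgebra $V$ that is maximal with respect to omitting $a$; its unique cover is $V^*=V\jn\C[a]$. We say that $L$ is \emph{normal-valued} if each value $V$ is normal in $V^*$.

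Since we compare integral residuated lattices with positive cones of $\ell$-groups, we reverse their order. A \emph{cone} is an integral residuated lattice with the order reversed. Thus $\ut$ is its least element, and
\[
a\leq cb \iff a/b\leq c,\qquad\qquad a\leq bc\iff b\ld a\leq c .
\]
The positive cone $H^+$ of an $\ell$-group is a cone with $a/b=(ab^{-1})^+$ and $b\ld a=(b^{-1}a)^+$, where $g^+=g\jn\ut$. We identify $\cs{H^+}$ with $\cs{H}$.

In a cone, the prelinearity laws read $(a\ld b)\mt(b\ld a)=\ut$ and $(a/b)\mt(b/a)=\ut$. It is a \emph{GBL-cone} if $(a/b)b=a=b(b\ld a)$ whenever $b\leq a$ (\emph{divisibility}), and a \emph{GMV-cone} if $a/(b\ld a)=b=(a/b)\ld a$ whenever $b\leq a$. The convex subalgebras of a cone are its downward closed submonoids. We have $a\in\C[b]$ iff $a\leq b^n$ for some $n$, and
\[
\C[a]\cap\C[b]=\C[a\mt b],\qquad \C[a]\jn\C[b]=\C[a\jn b].
\]
A convex subalgebra $X$ is \emph{prime} (meet-irreducible) iff $a\mt b\in X$ implies $a\in X$ or $b\in X$. It is normal iff it is closed under the maps $x\mapsto a\ld xa$ and $x\mapsto ax/a$. Equivalently, $a/b\in X$ iff $b\ld a\in X$, for all $a,b$ \cite[Lemma 5.1]{BKLT}.

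We also need some standard facts on $\ell$-groups. Every $\ell$-group term is equivalent to a join of meets of group words. Joins in $\cs{G}$ are joins of subgroups, and members of $\cs{G}$ with trivial intersection commute elementwise. The right cosets of a prime $P$ are totally ordered, with $Pg>Ph$ iff $(gh^{-1})^+\notin P$. A semilinear $\ell$-group is normal-valued, and each of its primes contains a normal prime. Lastly, by Wolfenstein's theorem, an $\ell$-group is normal-valued iff $xy\leq y^2x^2$ for all $x,y\geq\ut$.

\section{Algebras of small cardinality}\label{small}

A lattice has \emph{countably based differences} if each set $\{x\colon a\leq b\jn x\}$ has a countable coinitial subset. For normal-valued $\ell$-groups, the next lemma is due to Iberkleid, Mart\'inez and McGovern \cite{IMM11}.

\begin{lemma}\label{cbd}
Let $L$ be a prelinear $\ut$-cyclic residuated lattice that is semilinear or normal-valued. Then the lattice of compact elements of $\cs{L}$ has countably based differences.
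\end{lemma}

\begin{proof}
The hypotheses pass to $L^-$, so we may assume that $L$ is a cone. By symmetry, we may assume prelinearity for $\ld$. Fix $a,b\in L$. Since $a\leq b^n(b^n\ld a)$, it suffices to show that $a\in\C[b]\jn\C[x]$ implies $b^n\ld a\in\C[x]$ for some $n$. If $L$ is semilinear, this follows from $(b\jn x)^n\leq b^nx^n$, which holds in chains.

Let $L$ be normal-valued, and suppose that the implication fails. Choose a convex subalgebra $P\supseteq\C[x]$ that is maximal with respect to omitting every $b^n\ld a$. These elements form a decreasing sequence, so $P$ is prime. As $b\ld a\leq a$, there is a value $V\supseteq P$ of $a$, and $b\notin V$ because $a\in\C[b]\jn P$. Prelinearity gives $a\ld b\in P$, whence $b\leq a(a\ld b)\in V^*$. Thus $V^*=V\jn\C[b]$, and $a\leq b^m$ holds in the quotient $V^*/V$ for some $m$. In other words, $v=b^m\ld a\in V$. Since $b\leq v(v\ld b)$ and $b\notin V$, we have $v\ld b\notin P$. Hence $P$ contains $b\ld v=b^{m+1}\ld a$, a contradiction.
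\end{proof}

Plo\v{s}\v{c}ica and Wehrung \cite{PW24} proved that a distributive lattice with zero and at most $\aleph_1$ elements is the lattice of principal $\ell$-ideals of an Abelian $\ell$-group iff it is completely normal and has countably based differences. The countable case, where the last condition is automatic, is due to Wehrung \cite{Weh19}. Together with Lemma~\ref{cbd}, this gives:

\begin{proposition}\label{lower}
Let $L$ be a prelinear $\ut$-cyclic residuated lattice. Suppose that $L$ is countable, or that $|L|\leq\aleph_1$ and $L$ is semilinear or normal-valued. Then $\cs{L}\cong\cs{G}$ for some Abelian $\ell$-group $G$.
\end{proposition}

The phenomenon in the next lemma is not new; compare \cite{Ken84} and \cite{McC86}. We include an example because we need its cardinality.

\begin{lemma}\label{long}
There is an $\ell$-group $H$ of cardinality $\aleph_1$ such that $\cs{H}\not\cong\cs{G}$ for every normal-valued $\ell$-group $G$.
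\end{lemma}

\begin{proof}
By the compactness and L\"owenheim--Skolem theorems, there is an ordered field $K$ of cardinality $\aleph_1$ with elements $0\leq s_\xi<w$ ($\xi<\omega_1$) such that $s_\xi+1\leq s_\eta$ for $\xi<\eta$. Let $H$ be the $\ell$-group of order automorphisms of the chain $K$ generated by the increasing affine maps. Maps act on the right. Let $b$ and $u$ be the translations by $1$ and $w$.

If $k$ is the dilation with center $s_\xi$ and ratio $w$, then $k$ and $u(bk)^{-1}$ fix $s_\xi$. Hence $u\in\C[b]\jn\C[x_\xi]$ for some $x_\xi\in H^+$ fixing $s_\xi$. Suppose that differences were countably based. Then a single $x\in H^+$ with $u\in\C[b]\jn\C[x]$ would fix all terms of an increasing sequence $s_{\xi_0}<s_{\xi_1}<\cdots$. The elements of $H^+$ that map $\bigcup_n(-\infty,s_{\xi_n}]$ into itself form a convex subalgebra containing $b$ and $x$ but not $u$. This is a contradiction, and Lemma~\ref{cbd} completes the proof.
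\end{proof}

\section{Ordinal sums of GMV-algebras}\label{sums}

We use the following results of Galatos and Tsinakis \cite{GT05}, which are also recalled in \cite[Section 7]{BKLT}. Every GBL-algebra is the direct product of an $\ell$-group and an integral GBL-algebra. Every GMV-cone $A$ is a lattice ideal of the positive cone of an $\ell$-group $H(A)$, and generates $H(A)^+$ as a monoid. The residuals of $A$ are those of $H(A)^+$, and a product in $A$ is the largest element of $A$ below the corresponding product in $H(A)$. Moreover, each homomorphism $A\to A'$ of GMV-cones extends to an $\ell$-homomorphism $H(A)\to H(A')$. Note that if $A$ is a chain, then so is $H(A)$, since disjoint elements $>\ut$ of $H(A)$ would exceed disjoint elements $>\ut$ of $A$.

Let $J$ be a chain, and let $A_j$ ($j\in J$) be GMV-cones that pairwise meet in $\{\ut\}$. Assume that $A_j$ is a chain unless $j$ is the least element of $J$. The \emph{ordinal sum} $A=\bigcup_jA_j$ is the cone in which each $A_j$ is a subalgebra and
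\[
a<b,\qquad ab=ba=b/a=a\ld b=b,\qquad a/b=b\ld a=\ut,
\]
whenever $a\in A_j$, $\ut\neq b\in A_k$ and $j<k$. We call such a cone \emph{layered}. Every GMV-cone is layered. So is every totally ordered GBL-cone, because it is an ordinal sum of totally ordered GMV-cones by Dvure\v{c}enskij's theorem \cite{Dvu07}.

Let $\widehat A$ be the restricted direct product of the groups $H(A_j)$. Declare a nontrivial element to be positive if its nontrivial coordinate of largest index is positive. Then $\widehat A$ is an $\ell$-group, and $A$ is a sublattice of $\widehat A^+$.

\begin{lemma}\label{terms}
For every $\ell$-group term $w(x_1,\dots,x_n)$ there exist a cone term $t$ and $N\geq1$ such that, for all layered cones $A$ and all $\bar a\in A^n$, the inequalities
\[
t(\bar a)\leq (w(\bar a)^+)^N\quad\text{and}\quad w(\bar a)^+\leq t(\bar a)^N
\]
hold in $\widehat A$. Here $t$ is evaluated in $A$, and the powers are taken in $\widehat A$.
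\end{lemma}

\begin{proof}
Positive elements of an $\ell$-group satisfy $x^N\mt y^N\leq(x\mt y)^{N^2}$. Hence the assertion is preserved under joins and meets of terms, and we may assume that $w$ is a group word.

Let $F$ be the free GMV-cone on $x_1,\dots,x_n$. In $H(F)$, the element $w^+$ is a product of finitely many elements of $F$. Their join $u\in F$ satisfies $u\leq w^+\leq u^M$ for all large $M$. Likewise, $u'\leq(w^{-1})^+\leq (u')^M$ for some $u'\in F$. Fix such an $M$, and regard $u$ and $u'$ as cone terms. Since homomorphisms extend, these inequalities hold in $H(A_j)$ for all tuples from $A_j$.

Next we separate the summands by means of terms. Given $\bar a$, put $m=\bigvee_ia_i$, $a_i'=m/(a_i\ld m)$ and $a_i''=a_i/a_i'$. Then $(a_i',a_i'')$ equals $(a_i,\ut)$ if $a_i$ lies in the summand of $m$, and $(\ut,a_i)$ otherwise. Set $\bar a^{(1)}=\bar a'$ and repeat the procedure with $\bar a''$. We obtain tuples $\bar a^{(1)},\dots,\bar a^{(n)}$, given by fixed terms. Each lies in a single summand, the nontrivial ones lie in strictly decreasing summands, and $w(\bar a)=\prod_rw(\bar a^{(r)})$. Define
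\[
t(\bar a)=\Big(\bigvee_r u(\bar a^{(r)})\Big)\Big/\Big(\bigvee_r u'(\bar a^{(r)})\Big).
\]

If $w(\bar a)=\ut$, then $t(\bar a)=\ut$. Otherwise, let $r$ be least with $v=w(\bar a^{(r)})\neq\ut$, say $v\in H(A_j)$. If $j$ is least in $J$, then $w(\bar a)=v$, and $t(\bar a)=u(\bar a^{(r)})$ because $u(\bar a^{(r)})\mt u'(\bar a^{(r)})=\ut$. If not, then $H(A_j)$ is a chain. For $v<\ut$ we get $t(\bar a)=\ut=w(\bar a)^+$. For $v>\ut$ we get $t(\bar a)=u(\bar a^{(r)})$, while $w(\bar a)$ differs from $v$ only in coordinates below $j$. In each case $N=M+1$ works.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{positive}
Let $L$ be the direct product of an $\ell$-group and an integral residuated lattice whose associated cone lies in the variety generated by the layered cones. Then there exist an $\ell$-group $G$ and an isomorphism $\cs{L}\to\cs{G}$ that maps $\nc{L}$ onto $\nc{G}$.

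This applies to all GMV-algebras and all semilinear GBL-algebras. For the latter, $G$ can be chosen semilinear, and Abelian if $L$ is commutative.
\end{theorem}

\begin{proof}
The (normal) convex subalgebras of a product of two $\ut$-cyclic residuated lattices are the products of (normal) convex subalgebras of the factors. The conclusion also passes from $L$ to $L/X$ for $X\in\nc{L}$, by factoring out the corresponding $\ell$-ideal of $G$. We may therefore assume that $L$ is a subalgebra of a product $\prod_\lambda A_\lambda$ of layered cones. Let $G$ be the $\ell$-subgroup of $\prod_\lambda\widehat{A}_\lambda$ generated by $L$.

For $a,b\in L$ and $n\geq1$, the inequality $a\leq b^n$ holds in $L$ iff it holds in $G$. Indeed, in each coordinate this follows from the description of products in a GMV-cone if $a$ and $b$ share a summand, and is clear otherwise. By Lemma~\ref{terms}, every principal convex $\ell$-subgroup of $G$ is generated by an element of $L$. Thus the posets of compact elements of $\cs{L}$ and $\cs{G}$ are isomorphic. We obtain an isomorphism $X\mapsto\widehat X$ of $\cs{L}$ onto $\cs{G}$, where $\widehat X$ is generated by $X$ and $\widehat X\cap L=X$.

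For $a,b\in L$, inspection of the coordinates gives $(ab^{-1})^+\leq a/b\leq((ab^{-1})^+)^2$, and similarly for $b\ld a$ and $(b^{-1}a)^+$. The elements $(ab^{-1})^+$ and $(b^{-1}a)^+$ are conjugate. So if $\widehat X$ is normal, then $a/b\in X$ iff $b\ld a\in X$, and $X$ is normal.

Conversely, let $X$ be normal, let $x\in X$, and let $g=v(\bar a)\in G$, where $v$ is an $\ell$-group term and $\bar a$ is a tuple from $L$. Apply Lemma~\ref{terms} to the term $v(\bar y)^{-1}y_0\,v(\bar y)$. The resulting term $t(\bar y,y_0)$ satisfies $t(\bar a,\ut)=\ut$. As $X$ is the class of $\ut$ under a congruence, $t(\bar a,x)\in X$. Hence $g^{-1}xg\in\widehat X$, and $\widehat X$ is normal.

Finally, for a semilinear GBL-cone we can take the $A_\lambda$ to be totally ordered quotients of $L$, so that $G$ is semilinear. If $L$ is commutative, then $ab^{-1}=a/b=b\ld a=b^{-1}a$ whenever $b\leq a$ lie in one summand of $A_\lambda$. Hence each $\widehat A_\lambda$ is Abelian.
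\end{proof}

\section{Free triples}\label{triples}

The next three counterexamples share one construction. Let $A$ be a cone with a surjective homomorphism $\st\colon A\to\R^+=[0,\infty)$, and let $\eps\in A$ satisfy $\st\eps=0$. Fix a set $I$ of cardinality $\aleph_2$. On $A^I$, consider the projections $x_i$ ($i\in I$) and the constant function $\eps$. Let $L$ be the cone of functions that they generate. When $A=W^+$ for an $\ell$-group $W$, we take $L=H^+$, where $H$ is the $\ell$-group of $W$-valued functions that they generate.

In either case $|L|=\aleph_2$, and each $t\in L$ is given by a term. Hence $t$ depends on finitely many coordinates and commutes with the automorphisms of $A$ that fix $\eps$. Furthermore, $\st t(p)=\bar t(\st\circ\, p)$, where the real function $\bar t$ is obtained by evaluating the term in the reals with $\eps=0$. This function is continuous and positively homogeneous.

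Suppose that $\Phi\colon\cs{L}\to\cs{G}$ is an isomorphism, where $G$ is an $\ell$-group. Choose $g_i,z\in G^+$ and, for each $g\in G$, an element $t_g\in L$ such that
\[
\Phi(\C[x_i])=\C[g_i],\qquad \Phi(\C[\eps])=\C[z],\qquad \Phi(\C[t_g])=\C[g^+].
\]
If $X\in\cs{L}$ is prime and $P=\Phi(X)$, then
\begin{equation}\label{compare}
Pg>Ph\iff t_{gh^{-1}}\notin X.
\end{equation}

The size of $I$ is used only in the following lemma, whose proof is Kuratowski's free set argument \cite{Kur51}.

\begin{lemma}\label{free}
There are three distinct indices in $I$, which we denote by $1,2,3$, with the following properties:
\begin{enumerate}
\item[\rm(1)] $t_g$ is independent of coordinate $1$ for all group words $g$ in $g_2,g_3,z$;
\item[\rm(2)] $t_g$ is independent of coordinate $2$ for all group words $g$ in $g_1,g_3,z$;
\item[\rm(3)] $t_g$ is independent of coordinate $3$ for all group words $g$ of length at most six in $g_1,g_2,z$.
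\end{enumerate}
\end{lemma}

\begin{proof}
Let $S(i,j)$ be the set of coordinates on which some $t_g$ depends, with $g$ a group word in $g_i,g_j,z$. This set is countable. Take disjoint subsets $I_1,I_2,I_3$ of $I$ of cardinalities $\aleph_2,\aleph_1,\aleph_0$. Choose the index $1\in I_1$ outside all $S(j,k)$ with $j\in I_2$ and $k\in I_3$. Then choose $2\in I_2$ outside all $S(1,k)$ with $k\in I_3$. Condition (3) now excludes only finitely many choices of $3\in I_3$.
\end{proof}

From now on we set all other coordinates equal to $\ut$, and so evaluate the elements of $L$ at points of $A^3$. The next lemma is a variant of the lattice-theoretic Ceva theorem in \cite[Section 3]{Weh20}.

\begin{lemma}\label{ceva}
Suppose that a total preorder on $\{1,2,3\}$ is assigned to each $y\in\R^3$. Assume that, for $i\neq j$, the index $i$ is strictly above $j$ iff $y_i-y_j\in U_{ij}$, where $U_{ij}$ is open and contains all sufficiently large reals. Then $U_{ij}=(\theta_{ij},\infty)$ for reals satisfying $\theta_{ji}=-\theta_{ij}$ and $\theta_{ij}+\theta_{jk}=\theta_{ik}$.
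\end{lemma}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$. The sets $U_{ij}$ and $-U_{ji}$ are disjoint, open and nonempty, so some real $\theta$ lies in neither. The indices $i$ and $j$ are tied whenever $y_i-y_j=\theta$, whence $U_{ik}=\theta+U_{jk}$. As $U_{jk}$ is nonempty and bounded below, this equation determines $\theta$. By connectedness, $U_{ij}=(\theta,\infty)$ and $-U_{ji}=(-\infty,\theta)$. The same equation gives additivity.
\end{proof}

For $a\in(\R^+)^3$, consider the prime $Q_a=\Phi(\{t\in L\colon\bar t(a)=0\})$. It contains $z$.

\begin{corollary}\label{balance}
Let $h_i$ be a positive power of $g_i$ for $i=1,2,3$. Suppose that the order relation between $Q_ah_1$ and $Q_ah_2$ is independent of $a_3$. Then there exists $b\in(0,\infty)^3$ such that
\[
Q_ah_i>Q_ah_j\iff a_i/b_i>a_j/b_j\qquad\text{for all }a\in(0,\infty)^3 .
\]
\end{corollary}

\begin{proof}
Let $i\neq j$. By \eqref{compare}, the set of $a\in(\R^+)^3$ with $Q_ah_i>Q_ah_j$ is relatively open and invariant under positive scalars. Membership in it depends only on $a_i$ and $a_j$, by the hypothesis and Lemma~\ref{free}. It contains every $a$ with $a_i>0=a_j$, since then $h_i\notin Q_a$ and $h_j\in Q_a$. Apply Lemma~\ref{ceva} with $y_i=\log a_i$.
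\end{proof}

We call $b$ a \emph{balance point} of $(h_1,h_2,h_3)$; it is unique up to a scalar. By Lemma~\ref{free}(3), the hypothesis holds whenever the exponents are at most $2$. The last lemma of the section lets us perturb a balance point infinitesimally. Let $\Gamma$ be the additive group $\R\times\R$, ordered lexicographically with the first coordinate dominant.

\begin{lemma}\label{germ}
Let $b_i,b_j>0$, and let $w(x_i,x_j,\eps)$ be an $\ell$-group term such that $w(a_i,a_j,0)>0$ in $\R$ whenever $a_i/b_i>a_j/b_j>0$. Then:
\begin{enumerate}
\item[\rm(1)] In all $\ell$-groups, $w$ is bounded below by a finite meet of group words, in each of which the exponent sums $m,n$ of $x_i,x_j$ satisfy $mb_i+nb_j>0$, or $mb_i+nb_j=0$ and $m>0$.
\item[\rm(2)] If $s_i>s_j$, then $w((b_i,b_is_i),(b_j,b_js_j),0)\geq(0,b_i(s_i-s_j))$ in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w$ as a join of meets of group words. One of the meets is positive at $(b_i+\delta,b_j,0)$ for arbitrarily small $\delta>0$, which proves (1). At the point in (2), each word in this meet either has positive first coordinate or equals $(0,mb_i(s_i-s_j))$ with $m\geq1$.
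\end{proof}

\section{Cancellative residuated lattices}\label{cancellative}

In this section cones are written additively, while $G$ remains an arbitrary multiplicative $\ell$-group. Put $\eps=(0,1)\in\Gamma$ and
\[
A=\{0,\eps,2\eps,\dots\}\cup\{(r,s)\in\Gamma\colon r>0\}.
\]
This is a submonoid of $\Gamma^+$. For $x,y\in A$ there is a least element $x\dm y$ of $A$ above $x-y$. It is $(0,\lceil s\rceil)$ if $x-y=(0,s)$ with $s>0$, and $(x-y)^+$ otherwise. Thus $A$ is a commutative, cancellative, totally ordered cone; in the original order it is a conucleus image in the sense of \cite{MT10}. Note that
\begin{equation}\label{rounding}
(x-y)^+\leq x\dm y\leq(x-y)^++\eps .
\end{equation}
Let $\st(r,s)=r$, and let $L$ be the cone constructed from $A$ in Section~\ref{triples}.

Rounding makes every nonzero difference in $A$ at least $\eps$. We show that a representing $\ell$-group would inherit this gap, and would thereby produce uncountably many uniformly separated real numbers.

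\begin{theorem}\label{commutative}
There is a commutative, integral, cancellative, semilinear residuated lattice of cardinality $\aleph_2$ whose lattice of convex subalgebras is not isomorphic to $\cs{G}$ for any $\ell$-group $G$. No semilinear $\ut$-cyclic example has smaller cardinality.
\end{theorem}

\begin{proof}
The last sentence follows from Proposition~\ref{lower}. The cone $L$ is commutative, cancellative and semilinear, being a subalgebra of a power of $A$. Suppose that $\Phi\colon\cs{L}\to\cs{G}$ is an isomorphism, and keep the notation of Section~\ref{triples}. Let $b$ be a balance point of $(g_1,g_2,g_3)$. For $s\in\R^3$, put
\[
p^s=((b_i,b_is_i))_{i=1,2,3},\qquad P_s=\Phi(\{t\in L\colon t(p^s)=0\}).
\]
Also put $Q=Q_b$ and $E=\C[z]$. Each $P_s$ is a prime omitting $z$, and $Q$ contains $g_ig_j^{-1}$ for $i,j\in\{1,2,3\}$. We repeatedly use the fact that, for $t\in L$, the function $\eps\dm t$ equals $\eps$ where $t$ vanishes and $0$ elsewhere.

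\emph{Step 1: There is an $\ell$-homomorphism $\rho_s\colon Q\to\R$ with kernel $P_s$ and $\rho_s(z)=1$.}
If $\bar t(b)=0$, then $t(p^s)=n\eps$ for some $n$, and $t\leq(t\dm n\eps)+n\eps$. Hence $Q=P_s\jn E$. If $t(p^s)\neq0$, then $\eps\dm t$ vanishes at $p^s$, and $\eps\leq t+(\eps\dm t)$. So every convex $\ell$-subgroup properly containing $P_s$ contains $E$, and $Q$ covers $P_s$.

For $t\in\C[\eps]$, the convex subalgebra $\C[\eps\dm t]$ is a complement of $\C[t]$ in $\C[\eps]$. Thus each principal convex $\ell$-subgroup of $E$ is a direct factor of $E$. It follows that all convex $\ell$-subgroups of $E$ are normal in $E$. Let $v\in P_s^+$ and $x\in E$. Then $v\mt x^{-1}zx\in P_s\cap E$, and conjugation gives $xvx^{-1}\mt z\in P_s$. By primeness, $xvx^{-1}\in P_s$. Hence $E$ normalizes $P_s$, and $P_s$ is normal in $Q$. H\"older's theorem, applied to $Q/P_s$, yields $\rho_s$.

\emph{Step 2: Separation of variables.}
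For integers $m$ and $k$, we have $m\rho_s(g_1g_3^{-1})>k$ iff $t_g(p^s)\neq0$, where $g=(g_1g_3^{-1})^mz^{-k}$. By Lemma~\ref{free}, the real number $\rho_s(g_1g_3^{-1})$ is therefore independent of $s_2$. Likewise, $\rho_s(g_2g_3^{-1})$ is independent of $s_1$. Taking $s_3=0$, we obtain functions $f_1,f_2\colon\R\to\R$ with
\[
\rho_{(s_1,s_2,0)}(g_1g_2^{-1})=f_1(s_1)-f_2(s_2).
\]

\emph{Step 3: The sign of this difference.}
Let $t=t_{g_1g_2^{-1}}$. It is independent of coordinate $3$, so on $A^3$ it is given by a cone term in $x_1,x_2,\eps$. The maps $(r,s)\mapsto(r,s+cr)$ are automorphisms of $A$ fixing $\eps$. Hence there is a set $T\subseteq\R$ such that $t(p^s)\neq0$ iff $s_1-s_2\in T$.

In the term for $t$, replace $\eps$ by $0$ and each $x\dm y$ by $(x-y)^+$. This gives an $\ell$-group term $w$. By \eqref{rounding} and induction on the term, there is an integer $k$ such that $-k\eps\leq t(p)-w(p)\leq k\eps$ for all $p\in A^3$. Since $w$ induces $\bar t$ and $b$ is a balance point, Lemma~\ref{germ}(2) applies to $w$. Consequently, $T$ contains all sufficiently large reals. The same argument for $t_{g_2g_1^{-1}}$ shows that $P_sg_2>P_sg_1$ when $s_2-s_1$ is large. Thus $T$ is bounded below.

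\emph{Step 4: The gap.}
Choose $u\in G^+$ with $\C[u]=\Phi(\C[\eps\dm t])$. From $\eps\leq t+(\eps\dm t)$ we get
\[
z\leq\big((g_1g_2^{-1})^+\jn u\big)^n
\]
for some $n\geq1$. If $t(p^s)\neq0$, then $u\in P_s$, and applying $\rho_s$ gives $\rho_s(g_1g_2^{-1})\geq1/n$. Altogether,
\[
s_1-s_2\in T\iff f_1(s_1)>f_2(s_2)\iff f_1(s_1)\geq f_2(s_2)+1/n .
\]
As $\R$ is uncountable, there are $s_1\neq s_1'$ with $|f_1(s_1)-f_1(s_1')|<1/n$. Then $s_1-s_2\in T$ iff $s_1'-s_2\in T$, for every $s_2$. So $T$ is periodic, although it is nonempty and bounded below. This contradiction completes the proof.
\end{proof}

\section{Metabelian $\ell$-groups}\label{groups}

We now apply Section~\ref{triples} with $A=W^+$, for two $\ell$-groups $W$. In both cases $\st$ extends to an $\ell$-homomorphism $W\to\R$ with Abelian kernel. Hence $H$ is \emph{metabelian}: it has an Abelian $\ell$-ideal with Abelian quotient. The first example answers McCleary's question.

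\begin{theorem}\label{affine}
There is a semilinear metabelian $\ell$-group $H$ of cardinality $\aleph_2$ such that $\cs{H}\not\cong\cs{G}$ for every Abelian $\ell$-group $G$.
\end{theorem}

\begin{proof}
Let $W$ be the group of real affine maps $r\mapsto\exp(a)r+s$, totally ordered by the lexicographic order of the pairs $(a,s)$. Let $\st$ send this map to $a$, and let $\eps$ be translation by $1$. The resulting $H$ is semilinear. Write $[a,y]$ for the map $r\mapsto\exp(a)(r+y)-y$. Conjugation by a translation fixes $\eps$ and adds a constant to $y$.

Suppose that $\Phi\colon\cs{H}\to\cs{G}$ is an isomorphism, with $G$ Abelian and written additively. The triples
\[
(g_1,g_2,g_3),\qquad(2g_1,g_2,g_3),\qquad(2g_1,2g_2,g_3)
\]
have balance points of the form $(b_1,b_2,b_3)$, $(\lambda b_1,b_2,b_3)$ and $(\lambda b_1,\lambda b_2,b_3)$. Indeed, consecutive triples share two entries, and $2g_1-2g_2$ has the sign of $g_1-g_2$ modulo every prime.

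Let $(h_1,h_2,h_3)$ be one of these triples, and let $c$ be its balance point. For $\tau>0$ and $y\in\R^3$, put
\[
p=([\tau c_i,y_i])_{i=1,2,3},\qquad P=\Phi(\{t\colon t(p)=\ut\}).
\]
Consider $g=h_i-h_j-kz$, where $i\neq j$ and $k$ is an integer with $|k|\leq2$. By Lemma~\ref{free}, $t_g$ is given by a join of meets of group words in $x_i,x_j,\eps$. Take one of these words, with exponent sums $m,n$ in $x_i,x_j$. If $mc_i+nc_j\neq0$, then this number determines the sign of the word at $p$. Otherwise, the word evaluates to a translation by
\[
\alpha(\tau)(y_i-y_j)+\beta(\tau),\qquad\text{where }\alpha(\tau)=mc_i\tau+O(\tau^2)\text{ as }\tau\to0 .
\]
Here $\alpha$ and $\beta$ are \emph{exponential sums}, that is, finite real linear combinations of functions $\exp(\mu\tau)$ with $\mu\in\R$. To see this, note that a letter $x_i^{\pm1}$ contributes a summand $\exp(\mu\tau)(\exp(\pm\tau c_i)-1)y_i$, and similarly for $x_j^{\pm1}$, while $\eps^{\pm1}$ contributes $\pm\exp(\mu\tau)$. The coefficients of $y_i$ and $y_j$ are opposite, by invariance under conjugation by translations.

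Therefore $g>0$ modulo $P$ iff $y_i-y_j$ lies in a certain open set, whose boundary points are among the numbers $-\beta(\tau)/\alpha(\tau)$. Since $z\in Q_a$ for all $a$, Lemma~\ref{germ}(1) applies to $t_g$. It shows that this open set contains all large reals, provided that $\tau$ is small enough. Only finitely many $g$ are involved, so one bound on $\tau$ serves for all of them.

For such $\tau$, apply Lemma~\ref{ceva} to the order modulo $P$ of the elements $h_i-kz$, $h_j$ and $h_l+k'z$, where $\{i,j,l\}=\{1,2,3\}$ and $k,k'\in\{0,1\}$. We obtain reals $\theta_{ij}(k)$, for $k=0,1,2$, such that the sign of $h_i-h_j-kz$ modulo $P$ is that of $y_i-y_j-\theta_{ij}(k)$. They satisfy
\[
\theta_{ij}(k)+\theta_{jl}(k')=\theta_{il}(k+k')\qquad(k,k'\in\{0,1\}).
\]
It follows that $\delta=\theta_{ij}(1)-\theta_{ij}(0)$ is the same for all pairs $(i,j)$, and that $\theta_{ij}(2)-\theta_{ij}(0)=2\delta$. Also $\delta\neq0$, because $z\notin P$.

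Consecutive triples share two entries and the corresponding coordinates of $c$. Hence all three triples give the same number $\delta=\delta(\tau)$. Now $2g_1-2g_2-2kz$ has the sign of $g_1-g_2-kz$. Comparing the pair $(1,2)$ in the third triple at $\tau$ with that in the first triple at $\lambda\tau$, we get
\[
\delta(\lambda\tau)=2\delta(\tau)\qquad\text{for all sufficiently small }\tau>0 .
\]

There are finitely many quotients of exponential sums, say $N$ of them, such that at each small $\tau$ the function $\delta$ agrees with one of them. So for each small $\tau$, the same quotient is used at two of the points $\lambda^n\tau$ with $0\leq n\leq N$. Hence there exist a nonzero quotient $K$ and integers $n<n'$ such that
\[
K(\lambda^{n'}\tau)=2^{n'-n}K(\lambda^n\tau)
\]
for uncountably many $\tau$. Both sides are meromorphic, so the equation holds identically. But $K(\tau)\sim\gamma\exp(\mu\tau)$ as $\tau\to+\infty$, for some reals $\gamma\neq0$ and $\mu$. Thus $K(\lambda^{n'}\tau)/K(\lambda^n\tau)$ tends to $0$, $1$ or $\infty$, a contradiction.
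\end{proof}

The second example will be needed in Section~\ref{gbl}.

\begin{theorem}\label{wreath}
There is a normal-valued metabelian $\ell$-group $H$ of cardinality $\aleph_2$ such that $\cs{H}\not\cong\cs{G}$ for every semilinear $\ell$-group $G$.
\end{theorem}

\begin{proof}
Let $W$ be the pointwise ordered $\ell$-group of all permutations
\[
(a,f)\colon(r,s)\mapsto(r+a,\,s+f(r))
\]
of the chain $\Gamma$, where $a\in\R$ and $f\colon\R\to\R$ is arbitrary. Put $\st(a,f)=a$ and $\eps=\ut$. The elements with $f$ constant form a copy of $\Gamma$. For $x,y\in W^+$, either $\st(xy)<\st(y^2x^2)$, or $x$ and $y$ commute. Hence $xy\leq y^2x^2$, and $H$ is normal-valued.

Suppose that $\Phi\colon\cs{H}\to\cs{G}$ is an isomorphism, with $G$ semilinear. For $a\neq0$, the prime $Q_a$ corresponds to the kernel of a nonzero homomorphism $H\to\R$, and so is maximal. It contains a normal prime $N$. Then $Q_a/N$ is the largest proper convex subgroup of the chain $G/N$. Hence $Q_a$ is normal and $G/Q_a$ is Archimedean.

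In particular, $g_1^q$ and $g_2^q$ compare modulo $Q_a$ as $g_1$ and $g_2$ do, for every $q\geq1$. By Corollary~\ref{balance}, the triple $(g_1^q,g_2^q,g_3)$ has a balance point $(b_1,b_2,b_3(q))$ with $b_1,b_2$ independent of $q$. Given $M>0$, we have $g_1^q>g_3$ modulo $Q_{(b_1,b_2,M)}$ for all large $q$, which means that $b_3(q)>M$. Thus $b_3(q)\to\infty$.

The function $t=t_{g_2g_1^{-1}}$ is a lattice combination of finitely many group words in $x_1,x_2$. Hence there is $D>0$ such that the image of $(0,0)$ under $t((b_1,f_1),(b_2,f_2))$ depends only on the restrictions of $f_1$ and $f_2$ to $[-D,D]$. Fix $q$ with $b_3=b_3(q)>2D+b_1+b_2$. By Lemmas~\ref{free} and~\ref{germ}(2), each of the following moves $(0,0)$:
\begin{enumerate}
\item[(a)] $t_{g_2g_1^{-1}}$ evaluated at $x_1=(b_1,-1)$ and $x_2=(b_2,1)$;
\item[(b)] $t_{g_1^qg_3^{-1}}$ evaluated at $x_1=(b_1,1)$ and $x_3=(b_3,0)$;
\item[(c)] $t_{g_3g_2^{-q}}$ evaluated at $x_2=(b_2,-1)$ and $x_3=(b_3,0)$.
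\end{enumerate}

Conjugation by $(0,\varphi)$ changes $(a,f)$ by adding $\varphi(r+a)-\varphi(r)$ to $f(r)$. Choose functions $\varphi_1,\varphi_2$ of period $b_3$ such that $\varphi_1(r)=-2r/b_1$ on $[-D,D+b_1]$ and $\varphi_2(r)=2r/b_2$ on $[-D,D+b_2]$. Let $p_1$ be the conjugate of $(b_1,1)$ by $(0,\varphi_1)$, let $p_2$ be the conjugate of $(b_2,-1)$ by $(0,\varphi_2)$, and let $p_3=(b_3,0)$. Consider the prime
\[
P=\Phi(\{h\in H^+\colon h(p_1,p_2,p_3)\text{ fixes }(0,0)\}).
\]
Each $(0,\varphi_i)$ fixes $(0,0)$ and commutes with $p_3$. So (b), (c) and \eqref{compare} give $Pg_1^q>Pg_3>Pg_2^q$. On $[-D,D]$, the second components of $p_1$ and $p_2$ are the constants $-1$ and $1$. So (a) gives $Pg_2>Pg_1$. Modulo a normal prime contained in $P$, we then have both $g_1^q>g_2^q$ and $g_2>g_1$. This is impossible in a totally ordered group.
\end{proof}

\section{GBL-algebras}\label{gbl}

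An $\ell$-group acts on its lattice of convex $\ell$-subgroups by conjugation. A prime fixed by all automorphisms of this lattice is therefore normal. In a GBL-algebra, by contrast, we can attach a distinguishing label to a prime without making it normal. The construction below is in the spirit of the poset products of Jipsen and Montagna \cite{JM10}.

\begin{proposition}\label{rigid}
For every infinite $\ell$-group $H$ there is a GBL-cone $L$ with $|L|=|H|$ that satisfies both prelinearity laws and has the following properties:
\begin{enumerate}
\item[\rm(1)] If $\cs{L}\cong\cs{G}$ for some $\ell$-group $G$, then $\cs{H}\cong\cs{G'}$ for some semilinear $\ell$-group $G'$.
\item[\rm(2)] If $H$ is normal-valued, then so is $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose primes $P_\xi$ of $H$, indexed by the ordinals $0<\xi<|H|$, such that each $h>\ut$ lies outside $P_\xi$ for at least two indices $\xi$. Repetitions are allowed. Let $D$ be the product of the ordinal intervals $[0,\xi]$. For $f,g\in D$, let $f\dm g$ agree with $f$ where $f>g$ and vanish elsewhere. For $h\in H^+$, define $\sigma(h)\in D$ by $\sigma(h)(\xi)=0$ if $h\in P_\xi$, and $\sigma(h)(\xi)=\xi$ otherwise. Then $\sigma$ is a lattice homomorphism, and $\sigma(hk)=\sigma(h)\jn\sigma(k)$.

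Equip the set $\{(h,f)\in H^+\times D\colon\sigma(h)\leq f\}$ with the componentwise lattice operations and the product $(h,f)(k,g)=(hk,f\jn g)$. It is a cone with residuals
\begin{align*}
(h,f)/(k,g)&=\big((hk^{-1})^+,\ (f\dm g)\jn\sigma((hk^{-1})^+)\big),\\
(k,g)\ld(h,f)&=\big((k^{-1}h)^+,\ (f\dm g)\jn\sigma((k^{-1}h)^+)\big).
\end{align*}
Both first components are at most $h$, so their images under $\sigma$ are at most $f$. Divisibility follows.

To check prelinearity, compare either residual with the one in which the two arguments are exchanged. Their first components are disjoint. If $f(\xi)>g(\xi)$, then $g(\xi)<\xi$, so $k\in P_\xi$, and the exchanged residual has second component $0$ at $\xi$. The case $f(\xi)<g(\xi)$ is symmetric. If $f(\xi)=g(\xi)$, then one of the two second components vanishes at $\xi$ because $P_\xi$ is prime.

Let $C_\xi$ consist of the pairs $(\ut,f)$ with $f$ vanishing off $\xi$. Let $L$ be the subalgebra generated by all $C_\xi$ and all pairs $(h,\sigma(h))$. Then $|L|=|H|$. The first projection $\pi\colon L\to H^+$ is a surjective homomorphism; let $N$ be its kernel.

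(1) Each $C_\xi$ is a convex subalgebra of $L$, and its principal convex subalgebras form a chain of order type $\xi+1$. By the choice of the $P_\xi$, a convex subalgebra contained in no $C_\xi$ meets two of them nontrivially. Hence the $C_\xi$ are exactly the maximal members of $\cs{L}$ among those whose down-set is a chain. Their order types are distinct, so every automorphism of $\cs{L}$ fixes each $C_\xi$.

The pseudocomplement of $C_\xi$ is $C_\xi^\perp=\{(h,f)\in L\colon f(\xi)=0\}$. We claim that $C_\xi\jn C_\xi^\perp=\pi^{-1}(P_\xi)$. The inclusion from left to right is clear. Conversely, let $\pi(a)\in P_\xi$, and let $c$ be the largest element of $C_\xi$. Then $a/c\in C_\xi^\perp$ and $a\leq(a/c)c$, which proves the claim. Thus every automorphism of $\cs{L}$ fixes the prime $\pi^{-1}(P_\xi)$.

Now let $\Phi\colon\cs{L}\to\cs{G}$ be an isomorphism. The primes $\Phi(\pi^{-1}(P_\xi))$ are normal in $G$, and their intersection is $\Phi(N)$. Hence $G'=G/\Phi(N)$ is semilinear, and $\cs{G'}\cong\cs{L/N}\cong\cs{H}$.

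(2) Let $V$ be a value in $L$. If $N\subseteq V$, then $V$ and $V^*$ are the inverse images of a value in $H^+$ and its cover. So $V$ is normal in $V^*$. Otherwise, $V^*\subseteq V\jn N$. Let $a=(h,f)\in V^*$ and $v=(k,g)\in V$. There is $v'\in V$ with $h\leq\pi(v')$. Since $h^{-1}kh\leq kh\leq\pi(vv')$, we get
\[
a\ld va\leq\big(h^{-1}kh,\ g\jn\sigma(h^{-1}kh)\big)\leq vv'\in V .
\]
Likewise, $av/a\leq v'v$. Hence $V$ is normal in $V^*$.
\end{proof}

\begin{theorem}\label{divisible}
There is an integral GBL-algebra of cardinality $\aleph_1$, satisfying both prelinearity laws, whose lattice of convex subalgebras is not isomorphic to $\cs{G}$ for any $\ell$-group $G$. There is also a normal-valued such algebra of cardinality $\aleph_2$. These are the least cardinalities of a counterexample and of a normal-valued counterexample to Problem~\ref{problem}.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{rigid} to the $\ell$-groups of Lemma~\ref{long} and Theorem~\ref{wreath}, recalling that semilinear $\ell$-groups are normal-valued. Minimality follows from Proposition~\ref{lower}.
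\end{proof}

Combining Theorems~\ref{affine}, \ref{wreath} and~\ref{divisible} with Lemma~\ref{long} and Proposition~\ref{lower}, we obtain:

\begin{corollary}
Each of the following classes yields strictly more lattices $\cs{L}$ than the preceding one: Abelian $\ell$-groups, semilinear $\ell$-groups, normal-valued $\ell$-groups, all $\ell$-groups, and prelinear $\ut$-cyclic residuated lattices. The least cardinalities of algebras witnessing the four steps are $\aleph_2$, $\aleph_2$, $\aleph_1$ and $\aleph_1$, respectively.
\end{corollary}

\section{Concluding remarks}\label{remarks}

The counterexamples have bounded versions. Adjoining an absorbing bottom element to an integral residuated lattice $L$ preserves prelinearity, divisibility and commutativity, and adds a new top to $\cs{L}$. If an $\ell$-group represented the enlarged lattice, then one of its convex $\ell$-subgroups would represent $\cs{L}$. Thus Problem~\ref{problem} has a negative answer for MTL-algebras and for pseudo-BL-algebras, although the answer is affirmative for BL-algebras by Theorem~\ref{positive}.

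By Proposition~\ref{lower}, every countable elementary subalgebra of a counterexample has the lattice of an Abelian $\ell$-group. Hence the algebras for which the answer is affirmative do not form an elementary class. We have not obtained an intrinsic description of the lattices $\cs{L}$ for arbitrary prelinear $L$. Nor do we know whether the $\ell$-group in Theorem~\ref{affine} can be chosen weakly Abelian or nilpotent.

\end{document}
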